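\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1)}}

\title{Exact Rates of Weighted Energy Decay\\ for the 3D Klein--Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

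\begin{document}
\maketitle

\begin{abstract}
We find the exact order of decay in weighted energy norms for the 3D Klein--Gordon equation with a potential, for every weight and with no assumption on the threshold. The potential may be unbounded. It is only required to lie in a weighted $L^p$ space with $p>3/2$, and the power in that weight is optimal for every $p$. In particular, the decay $t^{-3/2}$ can fail for smooth nonnegative potentials in $L^1\cap L^\infty$, for which the Schr\"odinger group has the free dispersive decay.
\end{abstract}

\section{Introduction}
We determine how fast the solutions of
\be\label{KG}
\ddot\psi=\Delta\psi-m^2\psi-V(x)\psi,\qquad x\in\R^3,\quad m>0,
\ee
decay in weighted energy norms. With $H=-\Delta+V$ and $\Psi=(\psi,\dot\psi)$, the equation takes the form
$$
i\dot\Psi=\mathcal H\Psi,\qquad \mathcal H=\begin{pmatrix}0&i\\-i(H+m^2)&0\end{pmatrix}.
$$
Let $H^s_\si$ be the space with norm $\|\la x\ra^\si\la\nabla\ra^s\psi\|_{L^2}$, where $\la x\ra=(1+|x|^2)^{1/2}$. Put $L^2_\si=H^0_\si$ and $\cF_\si=H^1_\si\oplus L^2_\si$. Let $\Omega_0=\{|x|<1\}$ and $\Omega_j=\{2^{j-1}\le|x|<2^j\}$ for $j\ge1$. Our only hypothesis is that $V$ is real and that, for some $p\in(3/2,\infty]$,
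\be\label{V}
\sum_{j\ge0}2^{j\gamma(p)}\|V\|_{L^p(\Omega_j)}<\infty,\qquad
\gamma(p)=\max\Big\{2-\frac3p,\ \frac2p-\frac12\Big\}.
\ee
This holds if $|V|\le C\la x\ra^{-\beta}$ with $\beta>2$, and it allows local singularities $|x-x_0|^{-\alpha}$ with $\alpha<2$. For $p\ge2$ the condition is critical under scaling. For $p=2$ it says that $V$ lies in the Agmon--H\"ormander space $B$.

We define $H$ as a form sum. Let $P_c=1_{(0,\infty)}(H)$, and let $\cP_c={\rm diag}(P_c,P_c)$ be the projection onto the continuous spectrum of $\mathcal H$. We study
$$
\cN_\si(t)=\|\cU(t)\cP_c\|_{\cF_\si\to\cF_{-\si}},\qquad \cU(t)=e^{-it\mathcal H}.
$$
By time reversal it is enough to consider $t>0$.

\begin{defin}
Let $\cM$ be the space of continuous solutions of $H\psi=0$ that are $O(|x|^{-1})$ at infinity. The threshold is of

type I if every $\psi\in\cM$ is $O(|x|^{-3})$; this includes the regular case $\cM=0$;

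type II if $\cM\subset L^2$, but it is not of type I;

type III if $\cM\not\subset L^2$, that is, if zero is a resonance.
\end{defin}

\begin{theorem}\label{main}
Let \eqref{V} hold and let $\si\ge0$. Then, as $t\to\infty$,
\be\label{rate}
\cN_\si(t)\asymp
\begin{cases}t^{-\min\{\si,\nu\}},&\si\ne\nu,\\ t^{-\nu}(\log t)^\varkappa,&\si=\nu,\end{cases}
\ee
where $(\nu,\varkappa)=(\frac32,1)$, $(\frac12,\frac12)$, $(\frac12,1)$ for types I, II, III respectively.
\end{theorem}

Here $\asymp$ means upper and lower bounds with positive constants, for all large $t$. Thus the decay $t^{-3/2}$ holds if and only if $\si>3/2$ and the threshold is of type I. The exponent $\gamma(p)$ cannot be lowered.

\begin{theorem}\label{sharp}
In each of the following classes there is a smooth real $V\in L^{3/2}$ such that $H\ge0$, $\cM=0$, $P_c=1$, and $\limsup_{t\to\infty}t^{3/2}\cN_\si(t)=\infty$ for every $\si\ge0$:

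i) $\sum_j2^{j\gamma}\|V\|_{L^p(\Omega_j)}<\infty$, for any given $p\in(3/2,\infty]$ and $\gamma<\gamma(p)$;

ii) $V\ge0$ and $\la x\ra^\gamma V\in L^1\cap L^\infty$, for any given $\gamma\in[0,1/2)$;

iii) $V=O(|x|^{-2}/\log|x|)$ at infinity.
\end{theorem}

Example iii) shows that for $p\ge2$ the $\ell^1$ sum in \eqref{V} cannot be replaced by an $\ell^q$ sum with $q>1$. We do not settle that question for $p<2$, and we do not treat $p\le3/2$.

We now compare these results with earlier work. Jensen and Kato \cite{JK} classified the thresholds of $H$ and found the weighted decay rates $t^{-3/2}$ and $t^{-1/2}$ for the Schr\"odinger equation, with sufficiently large $\beta$ and $\si$. Vainberg \cite{Va} obtained local energy decay for hyperbolic equations. Komech and Kopylova \cite{KK} proved that $\cN_\si(t)=O(t^{-3/2})$ if $\cM=0$, $\si>5/2$ and $|V|+|\nabla V|\le C\la x\ra^{-\beta}$ with $\beta>3$. Kopylova \cite{Ko} removed the condition on $\nabla V$ and lowered the weight, keeping $\beta>3$ and $\cM=0$.

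For the Schr\"odinger group, scaling-critical potentials are well understood. Beceanu and Goldberg \cite{BG} proved the $L^1\to L^\infty$ decay in the absence of resonances and eigenvalues on $[0,\infty)$, for a Kato class that contains $L^{3/2,1}\supset L^1\cap L^\infty$. Goldberg \cite{G} allowed integrable eigenfunctions at zero. Beceanu \cite{B} treated all thresholds, assuming at least $\la x\ra^2V\in L^{3/2,1}$ when zero is an eigenvalue. For \eqref{KG} with $V\in L^{3/2,1}$ and $\cM=0$, Beceanu and Chen \cite{BC} proved kernel bounds and Strichartz estimates. Theorem \ref{sharp} shows that the weighted energy decay $t^{-3/2}$ does not extend to this class.

The reason is the finite speed of propagation. A wave of very high frequency can be reflected at distance $t/2$ and return to the origin at time $t$ almost without dispersion. The proof of Theorem \ref{main} has to measure this echo exactly. It has three parts.

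I. At bounded energies we use the Wiener algebra method of \cite{BG,B}. A finite rank perturbation makes the threshold regular. Vanishing moments of $V\psi$, $\psi\in\cM$, then replace the additional decay of $V$ that is usually assumed.

II. At high energies we expand in the Born series and cut the data at distance comparable to $t$, as in \cite{KK}. We also cut the potential there. Terms without a distant scattering are negligible, and terms with two distant scatterings are small by resolvent estimates. The main new estimate concerns a single distant scattering, which we control by the energy flux through a light cone.

III. These bounds are summed over pairs of shells $\Omega_i,\Omega_j$, which gives all weights at once.

Section 2 contains the estimates for the free equation. Theorem \ref{main} is proved in Section 3, and Theorem \ref{sharp} in Section 4. Appendix A gives the threshold expansions of the free resolvent, and Appendix B contains two auxiliary lemmas.

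\section{Free equation}
\subsection{Resolvent estimates}
By H\"older's inequality, \eqref{V} with $p>2$ implies \eqref{V} with $p=2$. We therefore assume $3/2<p\le2$ in the proof of Theorem \ref{main}. The pairing $\la f,g\ra=\int fg\,dx$ is bilinear, and $\|\cdot\|_q$ is the $L^q$ norm. Define
$$
\|f\|_{B_s}=\sum_j2^{js}\|f\|_{L^2(\Omega_j)},\quad
\|f\|_{X_s}=\sum_j2^{j(s+2-3/p)}\|f\|_{L^p(\Omega_j)},\quad
\|u\|_{Y_s}=\|\la x\ra^su\|_\infty,
$$
and $B=B_{1/2}$. Then
$$
B_{s+1/2}\subset X_s\subset\la x\ra^{1-s}L^1,\qquad V\in X_0\subset L^{3/2},\qquad V:Y_s\to X_s .
$$
For ${\rm Im}\,k\ge0$ let $R_0(k)$ be the operator with kernel $e^{ik|x-y|}/4\pi|x-y|$. Since $p'<3$,
\be\label{pot}
\int\frac{|f(y)|}{|x-y|}\,dy\les\sum_j\frac{2^{j(3-3/p)}}{2^j+|x|}\|f\|_{L^p(\Omega_j)} .
\ee
Hence $R_0(k):X_s\to Y_s$ is bounded uniformly in $k$ for $s=0,1$.

For real $k$ with $|k|\ge1$ let $Z_k=B+L^{6/5}$, with the norm
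$$
\|F\|_{Z_k}=\inf_{F=F_1+F_2}\big(\|F_1\|_B+|k|^{1/2}\|F_2\|_{6/5}\big).
$$
In $L^q_xL^2_k$ the norm in $k$ is taken first. H\"older's inequality gives, on any set of $x$,
\be\label{hol}
\||k|^{1/2}u\|_{L^6_xL^2_k}\le\|u\|_{L^\infty_xL^2_k}^{1/3}\,\||k|^{3/4}u\|_{L^4_xL^2_k}^{2/3}.
\ee

\begin{lemma}\label{free}
i) For real $k$ with $|k|\ge1$ and $u=R_0(k)F$,
\be\label{res}
|k|\|u\|_{B^*}+\|\nabla u\|_{B^*}+|k|^{3/4}\|u\|_4+|k|^{1/2}\|u\|_6\les\|F\|_{Z_k}.
\ee
In particular, $|k\la R_0(k)F,G\ra|\les\|F\|_{Z_k}\|G\|_{Z_k}$.

ii) If $f$ does not depend on $k$ and $u=R_0(k)f$, $k\in\R$, then
\be\label{rev}
\|\la x\ra u\|_{L^\infty_xL^2_k}\les\|f\|_{B_{3/2}},\qquad
\||k|^{3/4}u\|_{L^4_xL^2_k}+\||k|^{1/2}u\|_{L^6_xL^2_k}\les\|f\|_2 .
\ee
\end{lemma}

\begin{proof}
i) By \cite[Theorem 1.1]{IS}, $R_0(\pm1)$ is bounded from $W^{-1/4,4/3}+\la\nabla\ra B$ to $W^{1/4,4}\cap\la\nabla\ra^{-1}B^*$. Since $W^{1/4,4}\subset L^4\cap L^6$ and $L^{6/5}\subset W^{-1/4,4/3}$, this gives \eqref{res} for $|k|=1$. The general case follows by dilation, because $\|F(\cdot/|k|)\|_{Z_1}\les k^2\|F\|_{Z_k}$.

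ii) We have $u=\int_0^\infty e^{iks}(4\pi s)^{-1}\int_{|y-x|=s}f\,dS\,ds$. Apply the Plancherel theorem in $s$ and the Cauchy inequality on the spheres. This gives $\|u(\cdot,x)\|_{L^2_k}\les\|f\|_2$, with the extra factor $\min\{1,r/|x|\}$ if $f$ is supported in $|y|\le r$. Summing over the shells, we get the first bound.

Next, $ku=i\int_0^\infty e^{iks}\cos(s|\nabla|)f\,ds$. The Hilbert transform is bounded in $L^2(|k|^{-1/2}dk)$, so in the $L^4$ bound we may replace $\int_0^\infty$ by $\int_\R$. The integral then becomes $\pi E'(|k|)f$, where $E$ is the spectral resolution of $|\nabla|$. The Stein--Tomas theorem \cite{St} gives $k^{-1/2}\|E'(k)f\|_4^2\les\frac d{dk}\|E(k)f\|_2^2$. Integration in $k$ and Minkowski's inequality prove the $L^4$ bound. The $L^6$ bound follows from \eqref{hol}.
\end{proof}

\subsection{Backscattering}
Write $[G]=\|G\|_2$ if $G$ is independent of $k$, and $[G]^2=\int_{|k|\ge1}\|G(k)\|_{Z_k}^2dk$ otherwise.

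\begin{lemma}\label{back}
Let $r\ge1$ and $|y|\le r/10$. Suppose that $w$ vanishes for $|x|<r$ and that $G(k,\cdot)$ is supported in $|x|\le r/10$. Then
$$
\int_{|k|\ge1}\Big|k\int w(x)\frac{e^{ik|x-y|}}{|x-y|}\,[R_0(k)G(k)](x)\,dx\Big|\,dk\les r^{-1}\|w\|_2\,[G].
$$
\end{lemma}

\begin{proof}
\step{i} Let $u=R_0(k)G$. In $L^2(\{|k|\ge1\}\times\{|x|\le r\})$ we have
\be\label{led}
\|ku\|+\|\nabla u\|\les r^{1/2}[G].
\ee
For $G$ depending on $k$ this follows from \eqref{res}. Otherwise $u$ is the Fourier--Laplace transform of the free wave with data $(0,G)$. That wave conserves its energy and leaves the ball $|x|\le r$ by time $2r$, which gives \eqref{led}.

By duality it suffices to prove
\be\label{dual}
\Big\|\int\mu(k)\,k\,e^{ik|x-y|}u(k,x)\,dk\Big\|_{L^2(|x|>r)}\les[G]
\ee
for $\mu\in C_0^\infty(\{|k|>1\})$ with $|\mu|\le1$. By density we may assume that $G$ is smooth in $k$.

\step{ii} The function $v(s,x)=\int\mu e^{-iks}u\,dk$ solves the free wave equation for $|x|>r/10$. Let $v^\sharp=\chi(x/r)v$, where $\chi$ is smooth, $\chi=0$ for $|x|\le1/2$ and $\chi=1$ for $|x|\ge1$. Then $\Box v^\sharp$ is supported in $r/2\le|x|\le r$. By \eqref{led} and the Plancherel theorem,
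$$
\iint|\Box v^\sharp|\,|\pa_sv^\sharp|\,dx\,ds\les[G]^2 .
$$
In the cone $s<-|x-y|$, the function $v^\sharp$ and its derivatives are $O(|s|^{-N})$ for all $N$. So the energy identity in this cone bounds the flux through its boundary, which equals $\frac12\int|\nabla_x\{v^\sharp(-|x-y|,x)\}|^2dx$. Put $\Theta G(x)=v(-|x-y|,x)$. Using also Hardy's inequality, we obtain
\be\label{flux}
\|\nabla\Theta G\|_{L^2(|x|>r)}+\||x|^{-1}\Theta G\|_{L^2(|x|>r)}\les[G].
\ee

\step{iii} We have $\Theta G=\iint\mu KG(k,z)\,dz\,dk$ with $K=e^{ik(|x-y|+|x-z|)}/4\pi|x-z|$. Let $\pa$ be the radial derivative in $x$. For $|x|\ge r$ and $|z|\le r/5$ the function $\kappa=\pa(|x-y|+|x-z|)$ lies in $[1,2]$, and
$$
ikK=c_1\pa K+c_2|x|^{-1}K,\qquad c_1=\frac1\kappa,\quad c_2=\frac{|x|\,\pa|x-z|}{\kappa|x-z|}.
$$
Here $|\pa_z^\alpha c_l|\le C_\alpha r^{-|\alpha|}$. Cutting off in $z$ and expanding in a Fourier series, we get $c_l=\sum_{n\in\mathbb Z^3}c_{l,n}(x)e^{in\cdot z/r}$ for $|z|\le r/10$, with $\sum_n\|c_{l,n}\|_\infty\les1$. Since $[e^{in\cdot z/r}G]=[G]$, the bound \eqref{flux} applied to each term gives \eqref{dual}.
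\end{proof}

\section{Perturbed equation}
\subsection{Spectral properties}
Since $V\in L^{3/2}$, the operator $H$ has form domain $H^1$ and finitely many negative eigenvalues, and it has no positive eigenvalues \cite{IJ}. Since $V$ is in the Kato class by \eqref{pot}, the eigenfunctions are continuous and vanish at infinity \cite{Si}. The next lemma is close to those in \cite[Section 2.2]{B}.

\begin{lemma}\label{zero}
Let $\psi$ be a continuous solution of $H\psi=0$ vanishing at infinity, and let $\rho=-V\psi$. Then $\psi=R_0(0)\rho\in\cM$ and $4\pi|x|\psi\to\int\rho$ as $|x|\to\infty$. Moreover,
$$
\psi\in L^2\iff\psi\in Y_2\iff\textstyle\int\rho=0,\qquad\quad
\psi\in Y_3\iff\int\rho=0\ \text{ and }\int x\rho=0 .
$$
\end{lemma}

\begin{proof}
Liouville's theorem and \eqref{pot} give $\psi=R_0(0)\rho$. For $n=0,1,2$ define $R^{[n]}$ by subtracting from the kernel $1/4\pi|x-y|$, when $|x|\ge1$, its Taylor polynomial in $y$ of degree less than $n$. For $|x|\ge1$ the new kernel is $O(|y|^n|x|^{-n-1})$ if $|y|\le|x|/2$. For the other $y$ it is $O(|x-y|^{-1}+n|y|^{n-1}|x|^{-n})$. By \eqref{pot}, $R^{[n]}:X_s\to Y_s$ is bounded for $s=n,n+1$. By density, $R^{[n]}F=o(|x|^{-n})$ for $F\in X_n$.

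Suppose that $\psi\in Y_n$. Then $\rho\in X_n$, and $\psi-R^{[n]}\rho$ is, for $|x|\ge1$, the sum of the multipoles of $\rho$ of order less than $n$. So $\psi\in Y_{n+1}$ forces the moments of order less than $n$ to vanish. Conversely, if they vanish, then
$$
(1+R^{[n]}V1_{|x|>r})\psi=-R^{[n]}V1_{|x|\le r}\psi\in Y_{n+1}.
$$
For large $r$ the operator on the left is inverted by the Neumann series in both $Y_n$ and $Y_{n+1}$. Hence $\psi\in Y_{n+1}$. Applying this with $n=0,1,2$ proves the lemma.
\end{proof}

The operator $VR_0(k)$ is compact in $X_1$ and norm continuous for ${\rm Im}\,k\ge0$. This is clear for bounded $V$ with compact support, and such functions are dense in $X_0$. In particular $\dim\cM<\infty$.

For real $k\ne0$ the operator $1+VR_0(k)$ is invertible. Indeed, let $F=-Vu\in X_1$ with $u=R_0(k)F$. Then $\la u,\bar F\ra$ is real, so $\hat F=0$ on the sphere $|\xi|=|k|$. Also $\la x\ra F\in L^p$, so $\hat F\in H^1_{\rm loc}$. Hardy's inequality gives $u\in L^2$, and hence $u=0$.

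Thus $R(k)=R_0(k)(1+VR_0(k))^{-1}$ is the boundary value of $(H-k^2)^{-1}$ from ${\rm Im}\,k>0$. Let $\om(k)=\sqrt{k^2+m^2}$, and let $\varphi$ be a smooth even function with $|\varphi^{(l)}|\le C_l\la k\ra^{-l}$. Put
$$
S(t)=S_\varphi(t)=(e^{it\om}\varphi)(\sqrt H)P_c .
$$
For $f,g\in B_{3/2}$ Stone's formula gives
\be\label{stone}
\pi i\la S(t)f,g\ra={\rm p.v.}\int_\R e^{it\om}\varphi\,k\,\la R(k)f,g\ra\,dk .
\ee
At infinity we understand such integrals as limits with a smooth cutoff $\chi(k/\Lambda)$, $\Lambda\to\infty$. All bounds below are uniform in $\Lambda$.

For a compact interval $I$, let $\cA=\cA(I)$ be the Banach algebra of restrictions to $I$ of Fourier transforms of finite measures, with the quotient norm. Let $\cA^1=\{a\in\cA:a'\in\cA\}$, normed by $\|a\|_\cA+\|a'\|_\cA$. By Wiener's lemma, an element of either algebra without zeros is invertible in it. If $0\in I$ and $a\in\cA^1$, then
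\be\label{div}
(a(k)-a(0))/k=\int_0^1a'(\tau k)\,d\tau\in\cA .
\ee
We write $X_s(\cA)$ and $Y_s(\cA)$ for the $\cA$-valued versions of $X_s$ and $Y_s$. Since $\|e^{iks}\|_\cA=1$, the maps $R_0:X_s(\cA)\to Y_s(\cA)$, $s=0,1$, and $R_0':X_1(\cA)\to Y_0(\cA)$ are bounded.

We call $\zeta(k,x)$ {\it tame} if $\zeta\in Y_1(\cA)$ and $\pa_k\zeta\in Y_0(\cA)$. We call a linear map $l$ {\it admissible} if
\be\label{adm}
\|l(f)\|_\cA\les\|f\|_{X_0},\qquad\|l(f)\|_{\cA^1}\les\|f\|_{X_1}.
\ee

\begin{lemma}\label{wiener}
Let $W=V+Q$, where $Q$ is a finite, possibly empty, sum of operators $q\la q,\cdot\ra$ with real $q\in C_0^\infty$. Suppose that $T(k)=1+WR_0(k)$ is invertible in $X_1$ at $k_0\in\R$. If $I$ is a small interval centered at $k_0$, then $T^{-1}$ is bounded in $X_1(\cA)$, and $R_W=R_0T^{-1}$ satisfies
\be\label{der}
\la R_Wf,g\ra'=\la R_0'T^{-1}f,T^{-1}g\ra,\qquad\|\la R_Wf,g\ra\|_{\cA^1}\les\|f\|_{X_1}\|g\|_{X_1}.
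\ee
If $\zeta,\tilde\zeta$ are tame, then $f\mapsto\la\zeta,T^{-1}f\ra$ is admissible and $\la\tilde\zeta,T^{-1}W\zeta\ra\in\cA^1$.
\end{lemma}

\begin{proof}
We have $R_W(k_0)f(x)=\la\ell_x,f\ra$ with a function $\ell_x$ such that $\|\ell_x\|_{X_1^*}\les\la x\ra^{-1}$. The function $|\ell_x|$ obeys the same bound. So $T(k_0)^{-1}=1-WR_W(k_0)$ is bounded in $X_1(\cA)$, uniformly in $I$. The kernel of $R_0(k)-R_0(k_0)$ has $\cA$-norm $O(\min\{|I|,|x-y|^{-1}\})$. Therefore
$$
\|T(k)-T(k_0)\|_{X_1(\cA)\to X_1(\cA)}\le C_r|I|+C\|V1_{|x|>r}\|_{X_0}
$$
for any $r$, and a Neumann series inverts $T$ when $I$ is small.

Let $k\to k'$ in the identity
$$
\la(R_W(k)-R_W(k'))f,g\ra=\la(R_0(k)-R_0(k'))T(k)^{-1}f,T(k')^{-1}g\ra
$$
after dividing by $k-k'$. This gives \eqref{der}. The operator $T^{-1}W:Y_1\to X_1$ is symmetric, so in the same way
\begin{align*}
\la\zeta,T^{-1}f\ra&=\la\zeta,f\ra-\la T^{-1}W\zeta,R_0f\ra,\\
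\la\zeta,T^{-1}f\ra'&=\la\zeta',T^{-1}f\ra-\la T^{-1}W\zeta,R_0'T^{-1}f\ra,\\
\la\tilde\zeta,T^{-1}W\zeta\ra'&=\la\tilde\zeta',T^{-1}W\zeta\ra+\la T^{-1}W\tilde\zeta,\zeta'\ra-\la T^{-1}W\tilde\zeta,R_0'T^{-1}W\zeta\ra .
\end{align*}
Each term pairs $X_1(\cA)$ with $Y_0(\cA)$, or $X_0$ with $Y_1(\cA)$. This proves the last two claims.
\end{proof}

With $Q=0$, the lemma describes $R(k)$ near every $k_0\ne0$. To describe it near zero, choose a real basis $\psi_1,\dots,\psi_d$ of $\cM$ that contains an orthonormal basis of $\cM\cap L^2$. For type III let $\psi_1$ be its only element outside $L^2$. Let $P_0$ be the orthogonal projection onto $\cM\cap L^2=\ker H$. An {\it $\cA$-sum} is a finite sum of terms $c(k)\,l(f)\,\tilde l(g)$ with $c\in\cA$ and admissible $l,\tilde l$. An {\it $\cA^1$-sum} is defined in the same way, with $c\in\cA^1$.

\begin{pro}\label{low}
There are $Q$ and $I=[-\delta,\delta]$ as in Lemma \ref{wiener} such that
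$$
k\la R(k)f,g\ra=-k^{-1}\la P_0f,g\ra+a(k)+kb(k),\qquad 0\ne k\in I,
$$
where $a$ is an $\cA$-sum and $b-\la R_Wf,g\ra$ is an $\cA^1$-sum. Moreover:

i) For type I, $a=0$.

ii) For type II, every term of $a$ has a factor $\la\psi_j,f\ra$ or $\la\psi_j,g\ra$.

iii) For types II and III, $a(0)=\sum C_{ij}\la\psi_i,g\ra\la\psi_j,f\ra$ with a symmetric matrix $C\ne0$. For type III, $C_{11}\ne0$.
\end{pro}

\begin{proof}
\step{i} Choose real $q_j\in C_0^\infty$ with $\la q_i,\psi_j\ra=\delta_{ij}$, and put $Q=\sum q_j\la q_j,\cdot\ra$. Suppose that $T(0)F=0$, and let $u=R_0(0)F$, so that $F+Vu+Qu=0$. Since $\la\psi_j,F+Vu\ra=\la\psi_j+R_0(0)V\psi_j,F\ra=0$, we get $\la q_j,u\ra=0$ for all $j$. Hence $u\in\cM$, and then $u=0$. So Lemma \ref{wiener} applies at $k_0=0$. We shrink $I$ below whenever necessary.

Let $\rho_j=-V\psi_j$ and $\eta_j=(R_0(k)-R_0(0))\rho_j$. The functions $\eta_j$ are tame, and $q_j=T(0)\rho_j=T(k)\rho_j-W\eta_j$. Consequently
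\begin{align*}
l_j(f)&:=\la R_Wq_j,f\ra=\la\psi_j,f\ra+\la\eta_j,T^{-1}f\ra,\\
N_{ij}&:=l_j(q_i)-\delta_{ij}=\la\eta_j,T^{-1}q_i\ra=\la\eta_j,\rho_i\ra-\la\eta_j,T^{-1}W\eta_i\ra .
\end{align*}
The matrix $N$ is symmetric. Wherever it is invertible, the identity $R=R_W+R_WQR$ yields
\be\label{krein}
\la Rf,g\ra=\la R_Wf,g\ra-l(g)^\top N^{-1}l(f).
\ee
Write $\mathbf f_j=\la\psi_j,f\ra$ and $\mathbf g_j=\la\psi_j,g\ra$. If $\psi_j\in Y_{n+1}$ with $n=1$ or $2$, Lemma \ref{taylor} gives $\eta_j=k^n\zeta_j$ with tame $\zeta_j$. Then $l_j(f)=\mathbf f_j+k^n\lambda_j(f)$, where $\lambda_j(f)=\la\zeta_j,T^{-1}f\ra$ is admissible. For $n=1$, both $\zeta_j$ and $\lambda_j(f)$ vanish at $k=0$.

\step{ii} For type I take $n=2$. Lemmas \ref{taylor} and \ref{wiener} give $N=k^2+k^4E$ with $E\in\cA^1$. So $N^{-1}=k^{-2}-E(1+k^2E)^{-1}$, and $l(g)^\top N^{-1}l(f)-k^{-2}\mathbf g^\top\mathbf f$ is an $\cA^1$-sum.

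\step{iii} For type II take $n=1$. The same lemmas give $N=k^2E$ with $E\in\cA^1$, $E(0)=1$ and
$$
E_{ij}'(0)=\frac i{12\pi}\int x\rho_i\,dx\cdot\int x\rho_j\,dx .
$$
Here the term $\la\zeta_j,T^{-1}W\zeta_i\ra$ does not contribute to $E(0)$ or $E'(0)$, since $\zeta_j(0)=0$. By \eqref{krein} we can take $b=\la R_Wf,g\ra-\lambda(g)^\top E^{-1}\lambda(f)$ and
$$
a=\mathbf g^\top\frac{1-E^{-1}}k\,\mathbf f-\mathbf g^\top E^{-1}\lambda(f)-\lambda(g)^\top E^{-1}\mathbf f .
$$
This is an $\cA$-sum by \eqref{div}, and $C=E'(0)\ne0$ by Lemma \ref{zero}.

\step{iv} For type III take $n=1$ for $j\ge2$. Then $N_{1j}=k\lambda_j(q_1)$ for these $j$. Also $N_{11}\in\cA^1$, $N_{11}(0)=0$ and $N_{11}'(0)=\frac i{4\pi}(\int\rho_1)^2\ne0$. By \eqref{div},
$$
N=\begin{pmatrix}k\alpha&k^2\beta^\top\\k^2\beta&k^2E\end{pmatrix},\qquad\alpha,\beta\in\cA,\quad\alpha(0)\ne0,
$$
with $E\in\cA^1$ and $E(0)=1$ as in Step iii). The Schur complement is $k^2(E-k\beta\beta^\top/\alpha)$. Hence
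$$
kN^{-1}=k^{-1}{\rm diag}(0,1,\dots,1)+D(k),\qquad D\in\cA,\quad D_{11}(0)=1/\alpha(0).
$$
Substitution in \eqref{krein} gives the claim with $b=\la R_Wf,g\ra$ and $C=-D(0)$.
\end{proof}

\subsection{High energies}
\begin{pro}\label{high}
There is $k_1\ge1$ with the following property. Let $\chi_\infty$ be a smooth even function, supported in $\Gamma=\{|k|\ge k_1\}$ and equal to $1$ near infinity. Then for large $t$
\be\label{hi}
\Big|\int e^{it\om}\varphi\chi_\infty\,k\la R(k)f,g\ra\,dk\Big|\le Ct^{-3/2}\|f\|_{B_{3/2}}\|g\|_{B_{3/2}}.
\ee
For $f,g$ supported in $|x|\le t^{1/2}$, the constant $C$ can be replaced by $o(1)$ as $t\to\infty$, uniformly in $f,g$.
\end{pro}

\begin{proof}
\step{i} Let $c_j=2^{j\gamma(p)}\|V\|_{L^p(\Omega_j)}$. Write $V=V^{\rm reg}+V^{\rm sing}$, where on $\Omega_j$ the first term is the restriction of $V$ to $\{|V|\le2^{j/2}c_j\}$. Since $3/2<p\le2$ and $\gamma(p)=2/p-1/2$,
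\be\label{split}
\|V^{\rm reg}\|_{L^2(\Omega_j)}\le2^{-j/2}c_j,\qquad\|V^{\rm sing}\|_{L^{3/2}(\Omega_j)}\le2^{-5j/6}c_j .
\ee

Put $\ve=1/16$. We choose $k_1$ so that, for all $k\in\Gamma$ and all measurable sets $E$, the operator $1_EVR_0(k)$ has norm at most $\ve$ in both $X_1$ and $Z_k$. To see that this is possible, write $V=V^\flat+V^\sharp$, with $V^\flat$ bounded and compactly supported and $\|V^\sharp\|_{X_0}$ small. The contribution of $V^\sharp$ is $O(\|V^\sharp\|_{X_0})$, by \eqref{pot} and the $L^6$ bound in \eqref{res}. The contribution of $V^\flat$ is $O(|k|^{-1/2})$, by the $B^*$ bound in \eqref{res} and the embedding $X_1\subset L^{6/5}$. In particular $R=\sum_n(-1)^nR_0(VR_0)^n$ on $\Gamma$.

Fix $c>0$ such that $|\om'|\ge4c$ on $\Gamma$. In the term of order $n$ put $r=ct/(n+1)$, and split each factor $V$ into
$$
V_1=V1_{|x|<r/10},\quad V_2=V1_{r/10\le|x|<r},\quad V_3=V^{\rm reg}1_{|x|\ge r},\quad V_4=V^{\rm sing}1_{|x|\ge r}.
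$$
This produces $4^n$ terms $h(k)=\la R_0V_{i_n}R_0\cdots V_{i_1}R_0f,g\ra$. For one of them let $F_0=f$, $u_j=R_0F_j$ and $F_j=V_{i_j}u_{j-1}$. Define $G_l$ and $v_l=R_0G_l$ in the same way, starting from $g$ and reading the factors in reverse order. Then
$$
h=\la R_0F_j,G_{n-j}\ra=\la V_{i_j}u_{j-1},v_{n-j}\ra .
$$
We normalize $\|f\|_{B_{3/2}}=\|g\|_{B_{3/2}}=1$. All norms in $k$ are taken over $\Gamma$, and the implied constants do not depend on $n$.

\step{ii} The estimates \eqref{rev} and the inequalities of H\"older and Minkowski give
\be\label{Fj}
\|F_j\|_{L^2_kZ_k}\les\ve^j\|f\|_2,\qquad\|F_j\|_{L^2_kX_1}\les\ve^j
\ee
for $j=1$. By the choice of $k_1$ these bounds extend to all $j\ge1$. Hence \eqref{pot}--\eqref{rev} imply, for all $j\ge0$,
\be\label{uj}
\||k|^{1/2}u_j\|_{L^6_xL^2_k}\les\ve^j\|f\|_2,\quad
\|\la x\ra u_j\|_{L^\infty_xL^2_k}\les\ve^j,\quad
\||k|^{1/2}u_j\|_{L^6(|x|\ge r/10)L^2_k}\les\ve^jr^{-1/3}.
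\ee
Moreover $|F_j|\les\ve^j|V|\la x\ra^{-1}$ for $j\ge1$, so $\|F_j\|_{L^1_xL^\infty_k}\les\ve^j$ for $j\ge0$. The same bounds hold for $G_l$ and $v_l$.

Since $V\in L^{3/2}$, the first bound in \eqref{uj} gives
\be\label{triv}
\int_\Gamma|kh|\,dk\les\ve^n\|f\|_2\|g\|_2,\qquad n\ge1 .
\ee
Thus the orders $n>2\log t$ contribute $O(t^{-2})$ in total. For $n\le2\log t$ we replace $f$ and $g$ by their restrictions to $|x|\le r/10$. The parts removed have $L^2$ norm $O(r^{-3/2})$, so the error is $O(\ve^nr^{-3/2})$. This follows from \eqref{triv} if $n\ge1$, and from the $L^2$ boundedness of the free multiplier if $n=0$. If $f,g$ are supported in $|x|\le t^{1/2}$ and $t$ is large, there is no error at all.

\step{iii} Let $\delta(r)=\sum_{2^j\ge r}c_j$, so that $\delta(r)\to0$ as $r\to\infty$. Every term falls under one of the following cases.

(a) {\it Some $i_j$ equals $4$.} By \eqref{split} and \eqref{uj},
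$$
\int_\Gamma|kh|\,dk\les\ve^n\|V_4\|_{3/2}\,r^{-2/3}\les\ve^n\delta(r)r^{-3/2}.
$$

(b) {\it There are $j<j'$ with $i_j,i_{j'}\ge2$.} Put the regular part of $F_j=V_{i_j}u_{j-1}$ in $B$ and the singular part in $L^{6/5}$. Then \eqref{split} and \eqref{uj} give $\|F_j\|_{L^2_kZ_k}\les\ve^j(r^{-1}+r^{-5/6-1/3})$. Hence $\|F_{j'-1}\|_{L^2_kZ_k}\les\ve^{j'}r^{-1}$. Likewise $\|G_{n-j'+1}\|_{L^2_kZ_k}\les\ve^{n-j'}r^{-1}$. By Lemma \ref{free} i), $\int_\Gamma|kh|\,dk\les\ve^nr^{-2}$.

(c) {\it One $i_j$ equals $3$ and all the others equal $1$.} Now $F_{j-1}$ and $G_{n-j}$ are supported in $|x|\le r/10$, and
$$
h=\int F_{j-1}(k,y)\int V_3(x)\frac{e^{ik|x-y|}}{4\pi|x-y|}\,[R_0G_{n-j}](x)\,dx\,dy .
$$
Lemma \ref{back} and \eqref{Fj} give
$$
\int_\Gamma|kh|\,dk\les\|F_{j-1}\|_{L^1_xL^\infty_k}\,r^{-1}\|V_3\|_2\,\ve^{n-j}\les\ve^n\delta(r)r^{-3/2}.
$$

(d) {\it All $i_j\le2$, or $n=0$.} All the points of integration lie in $|x|\le r$. So $h=\int e^{iks}d\mu(s)$, where $\mu$ is supported in $[0,2ct]$ and has total variation at most $C^{n+1}$ by \eqref{pot}. For such $s$ we have $|t\om'+s|\ge2ct$ on $\Gamma$. Integration by parts gives $\int e^{it\om+iks}\varphi\chi_\infty k\,dk=O(t^{-N})$ for every $N$. Since $n\le2\log t$, all these terms together contribute $O(t^{-2})$.

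Finally, $\sum_n(4\ve)^n(n+1)^2<\infty$, and $r\to\infty$ uniformly in $n\le2\log t$. Summation proves both claims.
\end{proof}

\subsection{Time decay}
Take a smooth partition of unity $1=\chi_\infty+\chi_0+\dots+\chi_J$. Here $\chi_0$ is even, equals $1$ near zero, and is supported inside the interval of Proposition \ref{low}. Each $\chi_\alpha$ with $1\le\alpha\le J$ is supported inside an interval, not containing zero, on which Lemma \ref{wiener} applies with $Q=0$. On these intervals we put $b=\la Rf,g\ra$.

The odd term $k^{-1}\la P_0f,g\ra$ drops out of \eqref{stone}. Since $k=\om\om'$, an integration by parts gives
\be\label{rep}
\pi i\la S(t)f,g\ra=I_\infty+\int e^{it\om}\varphi\chi_0\,a\,dk+\frac it\sum_{\alpha=0}^J\int e^{it\om}(\om\varphi\chi_\alpha b)'\,dk,
\ee
where $I_\infty$ is the integral in \eqref{hi}. By Propositions \ref{low} and \ref{high} and Lemma \ref{osc},
\be\label{master}
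|\la S(t)f,g\ra|\les t^{-3/2}\|f\|_{B_{3/2}}\|g\|_{B_{3/2}}+t^{-1/2}\|a\|_\cA .
\ee

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $\Lambda=(H+M)^{1/2}$ with large $M$. The entries of ${\rm diag}(\Lambda,1)\,\cU(t)\cP_c\,{\rm diag}(\Lambda^{-1},1)$ are linear combinations of operators $S_\varphi(\pm t)$, and $S_\varphi(-t)=S_{\bar\varphi}(t)^*$. By Lemma \ref{root}, it suffices to bound $\|S(t)\|_{L^2_\si\to L^2_{-\si}}$. The case $\si=0$ is trivial, so let $\si>0$.

Put $s_{ij}=\|1_{\Omega_i}S(t)1_{\Omega_j}\|_{L^2\to L^2}$. We have $s_{ij}\les1$. Also $\|a\|_\cA\les\|f\|_B\|g\|_B$, and $a=0$ for type I. So \eqref{master} gives
$$
s_{ij}\les\min\{1,(2^{i+j}/t)^\nu\}.
$$
By Schur's test, the matrix $2^{-\si(i+j)}s_{ij}$ has norm at most
$$
C\sum_{n\ge0}2^{-\si n}\min\{1,(2^n/t)^\nu\}.
$$
This is $O(t^{-\min\{\si,\nu\}})$ for $\si\ne\nu$, and $O(t^{-\nu}\log t)$ for $\si=\nu$.

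It remains to consider type II with $\si=1/2$. Here $\psi_j\in Y_2$, so $|\la\psi_j,f\ra|\les\|f\|_{B_{-1/2}}$. Proposition \ref{low} ii) then gives
$$
2^{-(i+j)/2}s_{ij}\les2^{-(i+j)/2}\min\{1,(2^{i+j}/t)^{3/2}\}+t^{-1/2}(2^{-i}+2^{-j}).
$$
The first term defines a matrix of norm $O(t^{-1/2})$. The second, restricted to $2^i,2^j\le t$, has Hilbert--Schmidt norm $O(t^{-1/2}\sqrt{\log t})$. The regions $|x|\ge t/2$ contribute $O(t^{-1/2})$ because $S(t)$ is bounded in $L^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Throughout, $(\psi,\dot\psi)=\cU(t)\cP_c(0,f)$ with a real function $f$.

\step{i} The point spectral subspace of $H$ is finite dimensional, so there is $0\ne f\in C_0^\infty$ with $P_cf=f$. The solution is supported in $|x|\le t+C$, and its $\cF_0$ norm is bounded below by conservation of energy. Hence $\cN_\si(t)\ge ct^{-\si}$. This settles $\si<\nu$.

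For the next two steps note that
$$
\la\dot\psi,f\ra={\rm Re}\la S_1(t)f,f\ra,\qquad m\la\psi,f\ra={\rm Im}\la S_{m/\om}(t)f,f\ra .
$$
Both symbols equal $1$ at $k=0$. If a number $z$ satisfies $|\la S_\varphi(t)f,f\ra-z|\le|z|/4$ for both of them, then
\be\label{test}
\cN_\si(t)\ge c|z|/\|f\|_{L^2_\si}^2 .
\ee

\step{ii} {\it Type I.} Let $f\ge0$ be constant on each shell and supported in $L\le|x|\le t^{1/4}$. Then $\|f\|_{B_{3/2}}\asymp\|f\|_{X_1}\asymp\int f$, and $\|f\|_{X_0}\les L^{-1}\int f$. By \eqref{pot}, $\|R_0f(x)\|_\cA\les(L+|x|)^{-1}\int f$. So $T^{-1}f-f=-T^{-1}WR_0f$ has norm at most $\epsilon_L\int f$ in $X_1(\cA)$, where $\epsilon_L\to0$ as $L\to\infty$.

Let $b_0=\la R_0f,f\ra$. By \eqref{adm} and \eqref{der}, on each interval of the partition $\|b-b_0\|_{\cA^1}\les(\epsilon_L+L^{-1})(\int f)^2$. Further, $b_0'(0)=\frac i{4\pi}(\int f)^2$ and $\|b_0'\|_{\cA^1}\les t^{1/4}(\int f)^2$. Now \eqref{rep}, Lemma \ref{osc} and the last claim of Proposition \ref{high} give
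$$
\la S(t)f,f\ra=c_1t^{-3/2}e^{itm}\Big(\int f\Big)^2\big(1+O(\epsilon_L+L^{-1})+o(1)\big),
$$
where $c_1\ne0$ does not depend on the symbol. Fix $L$ large. For $\si>3/2$, use \eqref{test} with a fixed $f=1_{\Omega_j}$. For $\si=3/2$, use $f=\sum_{2L\le2^j\le t^{1/4}}2^{-3j}1_{\Omega_j}$, for which $\int f\asymp\|f\|^2_{L^2_{3/2}}\asymp\log t$.

\step{iii} {\it Types II and III.} By Proposition \ref{low} iii) there is a real $f\in C_0^\infty$ with $a(0)\ne0$ for $g=f$. Then \eqref{rep} and Lemma \ref{osc} give
\be\label{lead}
\la S(t)f,f\ra=c_2t^{-1/2}e^{itm}a(0)(1+o(1)),\qquad c_2\ne0 .
\ee
This settles $\si>1/2$. For type III and $\si=1/2$ take $f=\sum_{2^j\le t^{1/4}}2^{-2j}1_{\Omega_j}$. Then
$$
\|f\|_{X_0}\asymp\|f\|^2_{L^2_{1/2}}\asymp|\la\psi_1,f\ra|\asymp\log t,\qquad\|f\|_{B_{3/2}}\les t^{1/4},
$$
and $\la\psi_j,f\ra=O(1)$ for $j\ge2$. So $|a(0)|\asymp\log^2t$. The products $l(f)\tilde l(f)$ in $a$ are $O(\log^2t)$ in $\cA$ and $O(t^{1/4}\log t)$ in $\cA^1$. By Lemma \ref{osc}, \eqref{lead} remains true, and \eqref{test} gives the claim.

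\step{iv} {\it Type II, $\si=1/2$.} Choose a real $f\in C_0^\infty$ with $a(0)\ne0$ that is orthogonal to the eigenfunctions with negative eigenvalues. The spectral measure of $P_cf$ in the variable $k$ has a density comparable to $1$ near zero. We have
$$
u:=\dot\psi+im\psi=\Phi_t(\sqrt H)P_cf,\qquad\Phi_t=\cos t\om+i\tfrac m\om\sin t\om,
$$
and $|\Phi_t|\asymp1$ near zero. Let $\chi\in C_0^\infty$ be even and supported in $1/2\le|k|\le2$, with $0\le\chi\le1$ and $\chi\not\equiv0$. For $t^{-1/4}\le\kappa\le\kappa_0$, with $\kappa_0$ small, put $v=\chi(\sqrt H/\kappa)u$. Then $\la u,\bar v\ra\asymp\|v\|_2^2\asymp\kappa$.

By nonstationary phase, the Fourier transform of $\chi(k/\kappa)\Phi_t(k)$ has $L^1$ norm $O(t^{-N})$ on $|s|\ge C\kappa t$. Write $v$ as the corresponding superposition of the waves $\cos(s\sqrt H)f$. Finite speed of propagation gives $\|v\|_{L^2(|x|>2C\kappa t)}=O(t^{-N})$. By the Cauchy inequality, $\|u\|^2_{L^2(|x|\le2C\kappa t)}\ge c\kappa$. Therefore
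$$
\|u\|_{L^2_{-1/2}}^2\ge c\int_{2Ct^{3/4}}^{2C\kappa_0t}\|u\|_{L^2(|x|\le r)}^2\frac{dr}{r^2}\ge c'\,\frac{\log t}t .
$$
This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Optimality of the condition on the potential}
Here we prove Theorem \ref{sharp}. All the potentials below lie in $L^{3/2}$, so they have no positive eigenvalues \cite{IJ}.

\subsection{Low frequencies}
Let $h=1/\log(e+|x|^2)$ and $V=\Delta h/h$. Then $V=O(|x|^{-2}/\log|x|)$, and $H\ge0$ since $h>0$. The maximum principle applied to $\psi/h$ shows that $\cM=0$ and $\ker H=0$.

Let $y_k$ solve $-y''+Vy=k^2y$ for $r>0$, with $y(0)=0$ and $y'(0)=1$. Then $y_0=rh$, and $\theta=y_k/y_0$ satisfies $(y_0^2\theta')'=-k^2y_0^2\theta$. For $r\le c/k$ with small $c$, this gives $|\theta-1|\le1/2$ and $|\theta'|\les k^2r$. Hence, for small $k$, the function $A_k^2=y_k^2+k^{-2}(y_k')^2$ is $O(k^{-2}\log^{-2}k)$ at $r=c/k$. The same bound holds at $r=\infty$, because $|(\log A_k^2)'|\le|V|/k$ and $\int_{c/k}^\infty|V|\,dr\les k$.

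The spectral measure of a radial $f\in C_0^\infty$ is a constant multiple of
$$
A_k(\infty)^{-2}\Big|\int_0^\infty rf\,y_k\,dr\Big|^2dk .
$$
If $0\ne f\ge0$, it therefore gives the set $\{k\le\kappa\}$ mass at least $c\kappa^3\log^2\kappa$ for small $\kappa$.

Suppose that $\cN_\si(t)=O(t^{-3/2})$. Then $\la\cos(t\om(\sqrt H))f,f\ra=O(\la t\ra^{-3/2})$. So the same measure, written in the variable $\om$ and extended evenly, has a $C^{1/2}$ density that vanishes on $[-m,m]$. The mass of $\{k\le\kappa\}$ is then $O(\kappa^3)$, a contradiction. This proves iii), and also i) for $p\ge2$.

\subsection{High frequencies}
We reflect a focused beam from a small oscillating bump at distance $L$. Fix $\theta\in(0,1)$ and $\alpha<1$, and put
$$
\ve=L^{-\theta},\qquad k=L/\ve=L^{1+\theta},\qquad h=L^\alpha .
$$
Write $x=(x_1,x')$. Let $\phi\in C_0^\infty(-\frac12,\frac12)$ satisfy $0\le\phi\le1$ and $\phi=1$ near zero. Given $0\le V^-\in C_0^\infty$, define
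$$
w=h\,\phi(x_1-L)\,\phi(|x'|/\ve)\,(1+\cos2kx_1),\qquad V^+=V^-+w .
$$
Let $\cU^\pm$ be the groups for $V^\pm$.

\begin{lemma}\label{mirror}
For large $L$ there are data $\Psi_0\ne0$, supported in $|x|\le1$, such that for all $\si\ge0$
$$
\|(\cU^+(2L)-\cU^-(2L))\Psi_0\|_{\cF_{-\si}}\ge c_\si L^{\alpha-\theta-1}\|\Psi_0\|_{\cF_\si},
$$
where $c_\si>0$ does not depend on $L$ or $V^-$.
\end{lemma}

\begin{proof}
\step{i} Let $A(s,x')$ solve $2ik\pa_sA+\Delta'A=0$ with $A(0)=e^{-ik|x'|^2/2L}\phi(|x'|)$. The explicit Schr\"odinger kernel gives
$$
A(L,x')=(2\pi i\ve)^{-1}e^{i|x'|^2/2\ve}\,\Phi(x'/\ve),
$$
where $\Phi$ is the Fourier transform of $\phi(|x'|)$ and is real. Also $\|\pa_s^lA\|_{L^2(\R^2)}\les(k\ve^2)^{-l}=o(1)$ for $l=1,2$.

Put $u_0=e^{ik(x_1-s)}\phi(x_1-s)A(s,x')$. Then
$$
(\pa_s^2-\Delta+m^2)u_0=e^{ik(x_1-s)}(\phi\,\pa_s^2A-2\phi'\pa_sA+m^2\phi A).
$$
Because of the oscillation in $x_1$, this is $O(1/k)$ in $H^{-1}$. For the same reason $V^\pm u_0$ is $O((C(V^-)+h)/k)$ in $H^{-1}$, and it vanishes outside a set of times of bounded length.

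Let $u^\pm$ solve \eqref{KG} with potential $V^\pm$ and with the Cauchy data $\Psi_0$ of $u_0$ at $s=0$. Since $V^\pm\ge0$, the operators $(-\Delta+V^\pm+m^2)^{-1/2}:H^{-1}\to L^2$ are uniformly bounded. Duhamel's formula gives
\be\label{beam}
\sup_{0\le s\le2L}\|u^\pm(s)-u_0(s)\|_2\les(L+h+C(V^-))/k=o(1).
\ee

\step{ii} Let $u=u^+-u^-$ and $v(s)=u^-(2L-s)$. The equations imply
\be\label{sympl}
\big(\la\dot u,v\ra-\la u,\dot v\ra\big)\big|_{s=2L}=-\int_0^{2L}\!\!\int w\,u^+v\,dx\,ds .
\ee
By finite speed of propagation, the integrand vanishes unless $|s-L|\le2$. So, with an error $o(h)$, we may replace $u^+v$ by $u_0(s)u_0(2L-s)$, using \eqref{beam}, and then replace both amplitudes by $A(L)$. The factor $e^{2ikx_1}$ in this product resonates with $\cos2kx_1$. The modulus of the right side of \eqref{sympl} is therefore
$$
\frac h{8\pi^2}\iint\phi(y)\phi(y-\tau)\phi(y+\tau)\,dy\,d\tau\int\phi(|\xi|)\Phi(\xi)^2d\xi+o(h)\ge ch .
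$$
At $s=2L$ the pair $(v,\dot v)$ is supported in $|x|\le1$ and bounded in $L^2\oplus H^{-1}$. Hence the left side is at most $C_\si\|(u,\dot u)(2L)\|_{\cF_{-\si}}$. Since $\|\Psi_0\|_{\cF_\si}\le C_\si k$, the lemma follows.
\end{proof}

Assume now that $\theta-\alpha<1/2$. We construct $V=\sum_nw_n$ inductively, with $V^-=w_1+\dots+w_{n-1}$ and $L=L_n\ge10L_{n-1}$. For $V^-$ the threshold is regular and $P_c=1$. So Theorem \ref{main} gives $\|\cU^-(2L)\|_{\cF_2\to\cF_{-2}}\le C_nL^{-3/2}$. We choose $L_n$ so large that Lemma \ref{mirror} applies and $L_n^{\alpha-\theta+1/2}\ge n(1+C_n)$.

The later bumps do not affect the solution with data $\Psi_0$ before time $2L_n$. For $V$ itself, $\cM=0$ by the maximum principle, and $P_c=1$ provided that $V\in L^{3/2}$. Consequently $L_n^{3/2}\cN_\si(2L_n)\to\infty$ for all $\si\ge2$, and hence for all $\si\ge0$.

It remains to choose the exponents. We have $\|\la x\ra^\gamma w_n\|_q\les L_n^{\gamma+\alpha-2\theta/q}$. For i) with $p<2$, take $\theta$ close to $1$ and $\alpha$ slightly greater than $1/2$. Then $\gamma+\alpha<2\theta/p$ and $\alpha<4\theta/3$, so the series in i) converges and $V\in L^{3/2}$. For ii), take $\alpha=2\theta-1/2$ with $\theta$ so small that $\gamma+\alpha<0$. Theorem \ref{sharp} is proved.

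\appendix
\section{Appendix: the free resolvent on threshold states}
\begin{lemma}\label{taylor}
Let $n\in\{1,2\}$ and $\psi,\tilde\psi\in\cM\cap Y_{n+1}$. Put $\rho=-V\psi$, $\tilde\rho=-V\tilde\psi$ and $\eta=(R_0(k)-R_0(0))\rho$. On any interval $I=[-\delta,\delta]$:

i) $\eta=k^n\zeta$ with tame $\zeta$. If $n=1$, then $\zeta(0)=0$.

ii) $\la\tilde\rho,\eta\ra=k^2\la\tilde\psi,\psi\ra+k^{2n}e(k)$ with $e\in\cA^1$. If $n=1$, then $e(0)=0$ and $e'(0)=\frac i{12\pi}\int x\tilde\rho\cdot\int x\rho$.
\end{lemma}

\begin{proof}
The functions $\rho,\tilde\rho\in X_{n+1}$ are integrable with the weight $\la x\ra^n$. By Lemma \ref{zero}, their moments of order less than $n$ vanish. For $l\ge1$ put
$$
K_l(k,z)=\frac{e^{ik|z|}-\sum_{j<l}(ik|z|)^j/j!}{4\pi k^l|z|}
=\frac{i^l}{4\pi(l-1)!}\int_0^{|z|}e^{iks}\frac{(|z|-s)^{l-1}}{|z|}\,ds .
$$
The second expression shows that, for $z\ne0$ and $|\alpha|\le l$,
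\be\label{K}
\|\pa_z^\alpha K_l\|_\cA\les|z|^{l-1-|\alpha|},\qquad\|\pa_z^\alpha\pa_kK_l\|_\cA\les|z|^{l-|\alpha|}.
\ee

i) Since $\int\rho=0$, we have $\eta=k^n\zeta$ with $\zeta=K_n*\rho$. As $K_1(0,z)$ is constant, $\zeta(0)=0$ for $n=1$. For $|x|\le1$ the bounds on $\zeta$ and $\pa_k\zeta$ follow directly from \eqref{K}. For $|x|>1$, subtract from $K_n(k,x-y)$ its Taylor polynomial in $y$ of degree less than $n$. This does not change $\zeta$. The remainder is $O(|y|^n/|x|)$ in $\cA$, and its $k$-derivative is $O(|y|^n)$. To see this, use Taylor's formula if $|y|\le|x|/2$, and estimate each term by \eqref{K} otherwise. Integration against $\rho$ proves i).

ii) Write $\{K\}=\iint\tilde\rho(x)\rho(y)K(x-y)\,dx\,dy$. Then $\la\tilde\rho,\eta\ra=k^2\{K_2(k)\}$. For $k=i\tau$ we have $\eta=k^2R_0(k)\psi$, so that
$$
\{K_2(i\tau)\}=\la\tilde\psi,-\Delta(-\Delta+\tau^2)^{-1}\psi\ra,\qquad\tau>0 .
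$$
Letting $\tau\to0$ gives $\{K_2(0)\}=\la\tilde\psi,\psi\ra$. Thus $e=\{K_2(k)\}-\{K_2(0)\}$ for $n=1$. For $n=2$ we use $K_2(k)=K_2(0)+kK_3(0)+k^2K_4(k)$. Since $K_3(0)=-i|z|^2/24\pi$, the moment conditions give $\{K_3(0)\}=0$, and so $e=\{K_4(k)\}$ for $k\ne0$.

For fixed $k\ne0$, the kernel $K_{2n}$ and its $z$-derivatives of order at most $2n-2$ are $O(\la z\ra^{2n-2})$. As $2n-2\le n$, we may subtract from $K_{2n}(k,x-y)$ its Taylor polynomial of degree less than $n$, first in $x$ and then in $y$, without changing $\{K_{2n}\}$. By \eqref{K}, the resulting kernel $\tilde K$ satisfies $\|\pa_k\tilde K\|_\cA\les|x|^n|y|^n$. Hence $\{K_{2n}(k)\}$ extends to an element of $\cA^1$. For $n=1$ we have $\pa_k\tilde K|_{k=0}=\frac i{12\pi}x\cdot y$, which gives $e'(0)$.
\end{proof}

\section{Appendix: two auxiliary lemmas}
The first bound below is the van der Corput lemma for the Wiener algebra, as in \cite{EKMT}.

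\begin{lemma}\label{osc}
Let $\chi\in C_0^\infty$ be supported inside $I$, and let $J_t(a)=\int e^{it\om}\chi a\,dk$. Then $|J_t(a)|\les t^{-1/2}\|a\|_\cA$. For fixed $c\in\cA$, uniformly in $a\in\cA^1$ as $t\to\infty$,
$$
t^{1/2}e^{-itm}J_t(ca)=\sqrt{2\pi m}\,e^{i\pi/4}(\chi ca)(0)+o(1)\|a\|_\cA+O(t^{-1/3})\|a\|_{\cA^1}.
$$
\end{lemma}

\begin{proof}
Let $\tilde\chi\in C_0^\infty$ equal $1$ on $I$ and at zero, and put $j_t(s)=\int e^{it\om+iks}\tilde\chi\,dk$. Since $\om''>0$, we have $|j_t(s)|\les t^{-1/2}$ for all $s$. By stationary phase, $t^{1/2}e^{-itm}j_t(s)\to\sqrt{2\pi m}\,e^{i\pi/4}$ uniformly for $|s|\le2t^{1/3}$. If $\chi a=\int e^{iks}d\mu(s)$, then $J_t(a)=\int j_t\,d\mu$, which proves the first claim.

For the second claim, $\chi ca$ is the Fourier transform of $\mu_c*\mu$. Here $\mu_c$ is a fixed finite measure, $\|\mu\|\les\|a\|_\cA$ and $\int|s|\,d|\mu|\les\|a\|_{\cA^1}$. So the variation of $\mu_c*\mu$ on $|s|>2t^{1/3}$ is at most $o(1)\|a\|_\cA+Ct^{-1/3}\|a\|_{\cA^1}$.
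\end{proof}

\begin{lemma}\label{root}
Let $\si\ge0$, and let $\Lambda=(H+M)^{1/2}$ with $M$ sufficiently large. Then $\Lambda^{-1}:L^2_{-\si}\to H^1_{-\si}$ and $\Lambda:H^1_\si\to L^2_\si$ are bounded.
\end{lemma}

\begin{proof}
Let $w=\la x\ra^{-\si}$. Then $wH=(H+D)w$, where $D$ is a first order operator with bounded coefficients. For $\mu^2\ge M$ we have $\|(H+\mu^2)^{-1}\|_{L^2\to H^1}\les\mu^{-1}$. A Neumann series gives
$$
w(H+\mu^2)^{-1}=\big((H+\mu^2)^{-1}+E_\mu\big)w,\qquad\|E_\mu\|_{L^2\to H^1}\les\mu^{-2}.
$$
The first claim now follows from $\Lambda^{-1}=\frac2\pi\int_0^\infty(H+M+\tau^2)^{-1}d\tau$. By duality, $\Lambda^{-1}:H^{-1}_\si\to L^2_\si$ is bounded. Since $V\in L^{3/2}$, so is $H+M:H^1_\si\to H^{-1}_\si$. It remains to write $\Lambda=\Lambda^{-1}(H+M)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} M. Beceanu, Dispersive estimates in $\R^3$ with threshold eigenstates and resonances, {\it Anal. PDE} {\bf 9} (2016), 813--858.

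\bibitem{BC} M. Beceanu, G. Chen, Strichartz estimates for the Klein--Gordon equation in $\R^{3+1}$, arXiv:2108.06390.

\bibitem{BG} M. Beceanu, M. Goldberg, Schr\"odinger dispersive estimates for a scaling-critical class of potentials, {\it Comm. Math. Phys.} {\bf 314} (2012), 471--481.

\bibitem{EKMT} I. Egorova, E. Kopylova, V. Marchenko, G. Teschl, Dispersion estimates for one-dimensional Schr\"odinger and Klein--Gordon equations revisited, {\it Russian Math. Surveys} {\bf 71} (2016), 391--415.

\bibitem{G} M. Goldberg, A dispersive bound for three-dimensional Schr\"odinger operators with zero energy eigenvalues, {\it Comm. Partial Differential Equations} {\bf 35} (2010), 1610--1634.

\bibitem{IJ} A. Ionescu, D. Jerison, On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials, {\it Geom. Funct. Anal.} {\bf 13} (2003), 1029--1081.

\bibitem{IS} A. Ionescu, W. Schlag, Agmon--Kato--Kuroda theorems for a large class of perturbations, {\it Duke Math. J.} {\bf 131} (2006), 397--440.

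\bibitem{JK} A. Jensen, T. Kato, Spectral properties of Schr\"odinger operators and time-decay of the wave functions, {\it Duke Math. J.} {\bf 46} (1979), 583--611.

\bibitem{KK} A. Komech, E. Kopylova, Weighted energy decay for 3D Klein--Gordon equation, {\it J. Differential Equations} {\bf 248} (2010), 501--520; arXiv:1003.3799.

\bibitem{Ko} E. Kopylova, On dispersion decay for 3D Klein--Gordon equation, {\it Discrete Contin. Dyn. Syst.} {\bf 38} (2018), 5765--5780.

\bibitem{Si} B. Simon, Schr\"odinger semigroups, {\it Bull. Amer. Math. Soc.} {\bf 7} (1982), 447--526.

\bibitem{St} E. M. Stein, {\it Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Va} B. Vainberg, {\it Asymptotic Methods in Equations of Mathematical Physics}, Gordon and Breach, 1989.
\end{thebibliography}

\end{document}
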